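\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathsf{A}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rad}{\mathfrak{r}}
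\newcommand{\s}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Irr}{\mathsf{Irr}}
\newcommand{\aut}{\mathsf{Aut}}
\newcommand{\ann}{\mathsf{Ann}}
\newcommand{\ad}{\mathsf{ad}\,}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Irreducible Modules for Algebras of Polynomial Growth:\\ The Complexity of the Classification Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-.5 truein}

\begin{abstract}
The irreducible modules for the Weyl algebra, for its subalgebras $\A_h$, and for $\fsl_2$ have been described, but for larger algebras the problem is generally considered intractable. Here we determine exactly how difficult it is. For every finitely generated Noetherian $\CC$-algebra of finite Gelfand-Kirillov dimension, the irreducible modules can be classified in a Borel manner by binary sequences up to eventual equality. Either they can be classified by complex numbers, or this bound is sharp. For an algebraic Lie algebra, the first alternative holds precisely when all coadjoint orbits have dimension at most two. Thus the classification problems for the simple Lie algebras other than $\fsl_2$ and for the higher Weyl algebras are all equivalent. We also decide which alternative holds for each of the Noetherian Ore extensions of $\CC[x]$. Finally, we show that the isomorphisms within a family of irreducible modules come from virtually nilpotent groups of birational transformations, which are virtually abelian in the case of enveloping algebras.
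\end{abstract}

\section{Introduction}

In \cite{BLO}, Benkart, Lopes, and Ondrus studied the irreducible modules for the algebras $\A_h$ having generators $x,y$ and defining relation $yx-xy=h$, where $h$ is a polynomial in $x$. Their work builds on that of Block \cite{Bl}, who treated the Weyl algebra, $\fsl_2$, and the two-dimensional non-abelian Lie algebra. Block's method has been extended to Ore extensions and generalized Weyl algebras over Dedekind domains (see \cite{Bv}, \cite{BvO}). In each case, localization produces a principal ideal domain, and the torsion-free irreducible modules are described by similarity classes of its irreducible elements.

Nothing comparable is known for $\fsl_3$ or for the second Weyl algebra. The view that such algebras have too many irreducible modules to be classified was a principal reason for studying primitive ideals instead \cite{Dix}. It was reinforced by the non-holonomic irreducible modules of Stafford \cite{St} and of Bernstein and Lunts \cite{BL}. Our purpose is to find out to what extent this view is correct. For that we need a way to compare classification problems, and we use the one that goes back to Mackey's work on unitary representations.

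Let $\A$ be a finitely generated $\CC$-algebra. An $m\times n$ matrix $P$ over $\A$ is a \emph{presentation} of the left module $\M_P=\A^n/\A^mP$. The presentations form a countable union of finite-dimensional vector spaces. Those for which $\M_P$ is irreducible form a Borel subset $\Irr(\A)$ (see Section 2). When $\A$ is left Noetherian, every irreducible module has a presentation.

\begin{defn}
Let $E,E'$ be equivalence relations on standard Borel spaces $Y,Y'$. Then $E$ is \emph{reducible} to $E'$ if there is a Borel map $\varphi:Y\to Y'$ such that $a\,E\,b$ if and only if $\varphi(a)\,E'\,\varphi(b)$. The relation $E$ is \emph{smooth} if it is reducible to equality on $\CC$. Let $E_0$ be the relation on $\{0,1\}^{\mathbb N}$ of agreeing in all but finitely many places.

We say that $\Irr(\A)$ is \emph{smooth} if the relation $\M_P\cong\M_Q$ on it is smooth. We say that it has \emph{type $E_0$} if this relation and $E_0$ are reducible to each other.
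\end{defn}

Smoothness is a weak requirement. The orbit relation of any algebraic group acting on a variety is smooth, so even the wild problem of classifying pairs of matrices up to simultaneous conjugacy is smooth. The relation $E_0$ is the simplest Borel equivalence relation that is not smooth \cite{HKL}. It has the same complexity as Baer's classification of the subgroups of $\mathbb Q$, and a vast hierarchy lies above it (see \cite{JKL}). Our main result says that none of that hierarchy occurs.

\begin{thm}\label{T:main}
Let $\A$ be a finitely generated $\CC$-algebra of finite Gelfand-Kirillov dimension. Then $\Irr(\A)$ is either smooth or of type $E_0$.
\end{thm}

This covers all the irreducible modules for enveloping algebras of finite-dimensional Lie algebras, for Weyl algebras, for quantum groups of finite type, and for finitely generated nilpotent groups. The next theorem locates the boundary between the two cases. To avoid confusion with $\A_h$, we write $\W_n$ for the $n$th Weyl algebra.

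\begin{thm}\label{T:which}
\begin{itemize}
\item[{\rm (a)}] $\Irr(\A_h)$ is smooth for every $h\in\CC[x]$. If $\A$ is a quantum plane or a quantum Weyl algebra with parameter $q\neq 0,1$, then $\Irr(\A)$ is smooth if and only if $|q|\neq1$ or $q$ is a root of unity.
\item[{\rm (b)}] $\Irr(\W_n)$ is smooth if and only if $n=1$.
\item[{\rm (c)}] Let $\g$ be the Lie algebra of a complex linear algebraic group. Then $\Irr(\UU(\g))$ is smooth if and only if every coadjoint orbit of $\g$ has dimension at most $2$.
\end{itemize}
In all the remaining cases, the type is $E_0$.
\end{thm}

\begin{cor}\label{C:bij}
Assume each of $\A$ and $\A'$ is a Weyl algebra $\W_n$ with $n\geq2$ or the enveloping algebra of a semisimple Lie algebra of rank at least $2$. Then there is a bijection between the isomorphism classes of irreducible modules for $\A$ and for $\A'$ which is induced in both directions by Borel maps on presentations.
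\end{cor}

Thus the problem for $\fsl_3$ is strictly harder than the one for $\fsl_2$, and strictly harder than the problem of pairs of matrices. On the other hand, no finite-dimensional Lie algebra poses a harder problem than $\fsl_3$. These are statements about the existence of complete invariants, and we do not claim to list the modules.

The closest earlier results concern unitary representations. Glimm \cite{Gl} proved that the irreducible representations of a separable $C^*$-algebra have a smooth classification exactly when the algebra is of type I. For a countable group not of type I, Hjorth showed that they cannot be classified by countable structures of any kind (see \cite{Th}). Theorem \ref{T:main} shows that the algebraic problem behaves quite differently, already for the discrete Heisenberg group. On the algebraic side, Klingler and Levy \cite{KL} proved that the modules of finite length over $\W_1$ are wild, but as noted above, wildness is compatible with smoothness.

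In Section 2, we divide the irreducible modules into countably many algebraic families, in each of which a module occurs only countably often. The key step comes in Section 3, where B\'ezout's theorem shows that the number of members of a family which are isomorphic to a given one by a map of degree at most $N$ grows polynomially in $N$. Theorem \ref{T:main} then follows from work of Bernshteyn and Yu \cite{BY} and of Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST} on Borel graphs. Section 4 gives a purely algebraic consequence of the same estimate: the isomorphisms in a family come from virtually nilpotent groups of birational transformations, and from virtually abelian ones for enveloping algebras (Theorems \ref{T:nilp} and \ref{T:abel}). Sections 5, 6, and 7 contain the proofs of the three parts of Theorem \ref{T:which}.

\medskip
{\it Throughout the paper, algebras are unital algebras over $\CC$, and modules are left modules.}

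\section{Families of Irreducible Modules}

Fix a finite generating set for $\A$, and let $F_N\A$ be the span of the words of length at most $N$. Since $\A$ has a countable basis of words, there is a countable algebraically closed subfield $\kk\subset\CC$ such that $\A=\A_\kk\ot_\kk\CC$, where $\A_\kk$ is the $\kk$-subalgebra with the same generators. We may enlarge $\kk$ whenever countably many further objects need to be defined over it. The group
$$\GG=\aut(\CC/\kk)$$
acts on $\A$ through the scalars. Hence it acts on presentations, and on isomorphism classes of modules, with $\sigma\M_P=\M_{\sigma P}$. This action preserves irreducibility.

We identify varieties with their sets of complex points. If $V$ is an irreducible variety defined over $\kk$, let $V^\gen$ be the set of points of $V$ which lie on no proper subvariety defined over $\kk$. Write $\kk(P)$ for the field generated over $\kk$ by the coordinates of a point $P$.

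\begin{lemma}\label{L:borel}
In a countable union of varieties defined over $\kk$, there are only countably many $\GG$-orbits, and every $\GG$-stable subset is Borel. In particular, $\Irr(\A)$ and the isomorphism relation on it are Borel.
\end{lemma}

\begin{proof}
A $\kk$-isomorphism between two subfields of $\CC$ that are finitely generated over $\kk$ extends to an element of $\GG$. Hence the orbits are the sets $V^\gen$ for $V$ an irreducible subvariety defined over $\kk$. There are countably many of these, and each is Borel.
\end{proof}

We call $P$ \emph{minimal} if the transcendence degree of $\kk(P)$ over $\kk$ is least among all presentations of modules isomorphic to $\M_P$. The next result uses a specialization argument familiar from the theory of fields of definition.

\begin{prop}\label{P:min}
If $P$ is minimal and $\M_Q\cong\M_P$, then the coordinates of $P$ are algebraic over $\kk(Q)$.
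\end{prop}

\begin{proof}
Let $K\subset\CC$ be the algebraic closure of $\kk(Q)$. Let $V$ and $W$ be the smallest varieties containing $P$ that are defined over $\kk$ and $K$ respectively, so that $W\subseteq V$. We have $\M_{P'}\cong\M_Q$ exactly when there are matrices $T,T',X,X',Y,Y'$ over $\A$ with
$$P'T=XQ,\qquad QT'=X'P',\qquad TT'-1=YP',\qquad T'T-1=Y'Q.$$
The set of $P'\in W$ for which there are such matrices over $F_N\A$ is constructible and defined over $K$. For large $N$ it contains $P$, so it contains a dense open subset $W^\circ$ of $W$.

Suppose some coordinate of $P$ is transcendental over $K$. That coordinate function is not constant on $W^\circ$, so it takes a value in the infinite field $\kk$ at some $P'\in W^\circ$. Then $P'$ lies on a proper subvariety of $V$ defined over $\kk$. This contradicts the minimality of $P$.
\end{proof}

Consequently, the algebraic closure of $\kk(P)$ is the same for all minimal presentations $P$ of a module $\M$. We denote it by $\kk(\M)$. As this field is countable, \emph{a module has only countably many minimal presentations}.

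By Lemma \ref{L:borel}, the isomorphism classes of finitely presented irreducible modules fall into countably many $\GG$-orbits. For each orbit, choose a minimal presentation of one of its members, and let $V$ be the smallest variety defined over $\kk$ containing it. We refer to the resulting sets $V^\gen$ as the \emph{families}, and we write $\mathcal X(\A)$ for their disjoint union. A finitely presented irreducible module has presentations in exactly one family, and it has only countably many there.

\begin{lemma}\label{L:transfer}
Let $Y$ be a $\GG$-stable subset of a countable union of varieties defined over $\kk$. Suppose that a finitely presented irreducible $\A$-module $\M(a)$ is given for each $a\in Y$, and that $\M(\sigma a)\cong\sigma\M(a)$ for all $\sigma\in\GG$. Then there is a Borel map $\varphi:Y\to\mathcal X(\A)$ with $\M_{\varphi(a)}\cong\M(a)$.
\end{lemma}

\begin{proof}
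The set $\{(a,P)\in Y\times\mathcal X(\A)\mid \M_P\cong\M(a)\}$ is $\GG$-stable, hence Borel. Its fibers over $Y$ are nonempty and countable, so it has a Borel section by the Lusin-Novikov theorem \cite[Thm.~18.10]{Ke}.
\end{proof}

Taking $Y=\Irr(\A)$, we see that the isomorphism relations on $\Irr(\A)$ and on $\mathcal X(\A)$ are reducible to each other. The following observation allows us to pass from countability to finiteness.

\begin{lemma}\label{L:isolated}
Let $V^\gen$ be a family, and let $Z\subseteq V$ be a constructible set, not necessarily defined over $\kk$. Assume the modules $\M_Q$ for $Q\in Z\cap V^\gen$ are all isomorphic. Then each point of $Z\cap V^\gen$ is an irreducible component of the Zariski closure of $Z$. In particular, $Z\cap V^\gen$ is finite.
\end{lemma}

\begin{proof}
Let $C$ be a component of the closure which meets $V^\gen$. Then $C$ lies in no proper subvariety of $V$ defined over $\kk$. Therefore $Z\cap V^\gen$ contains the complement in $C$ of countably many proper closed subsets. If $\dim C>0$, this complement is uncountable, whereas $Z\cap V^\gen$ is countable.
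\end{proof}

\section{Irreducible Modules for Algebras of Polynomial Growth}

{\it In this section and the next, we assume that $\dim F_N\A\leq cN^d$ for all $N\geq1$.}
\medskip

Fix a family $V^\gen$, consisting of $m\times n$ matrices. For $P\in V^\gen$, let $F_N\M_P$ be the image of $(F_N\A)^n$ in $\M_P$. A homomorphism $\M_Q\to\M_P$ is the same as a column $v\in(\M_P)^n$ with $Qv=0$. Set
$$B(P,N)=\{Q\in V^\gen\mid Qv=0\ \hbox{for some}\ 0\neq v\in(F_N\M_P)^n\}.$$
A nonzero homomorphism between irreducible modules is an isomorphism. Thus $\bigcup_NB(P,N)$ is the isomorphism class of $P$ in $V^\gen$. By composing isomorphisms, we obtain
\begin{equation}\label{eq:triangle}
Q\in B(P,N)\ \hbox{ and }\ Q'\in B(Q,N')\quad\Longrightarrow\quad Q'\in B(P,N+N').
\end{equation}

\begin{prop}\label{P:count}
For all $P\in V^\gen$ and $N\geq1$,
$$|B(P,N)|\ \leq\ \deg V\cdot\big(cn^2N^d\big)^{\dim V}.$$
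\end{prop}

\begin{proof}
The space $(F_N\M_P)^n$ has dimension $r\leq cn^2N^d$. Choose $s$ so that the matrices in $V$ have entries in $F_s\A$. For each $Q\in V$, we have the linear map
$$(F_N\M_P)^n\longrightarrow(F_{N+s}\M_P)^m,\qquad v\mapsto Qv.$$
Its source and target are independent of $Q$, and its matrix depends linearly on the coordinates of $Q$. The set $Z$ of those $Q\in V$ for which it fails to be injective is defined by the $r\times r$ minors, which are polynomials of degree at most $r$.

By the B\'ezout inequality \cite[Prop.~2.3]{HS}, a subset of $V$ defined by any number of polynomials of degree at most $r$ has at most $\deg V\cdot r^{\dim V}$ irreducible components. Now $Z\cap V^\gen=B(P,N)$, and every point of this set is a component of $Z$ by Lemma \ref{L:isolated}.
\end{proof}

An equivalence relation is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. A graph has \emph{polynomial growth} if the number of vertices in a ball of radius $N$ is bounded by a polynomial in $N$ that does not depend on the center. We use the following results.

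\begin{thm}\label{T:dst}
\begin{itemize}
\item[{\rm (i)}] {\rm \cite{BY}, \cite{CJMST}} Let $\mathcal G_1\subseteq\mathcal G_2\subseteq\cdots$ be Borel graphs on a standard Borel space, each of polynomial growth. Then the relation of being connected in $\bigcup_\ell\mathcal G_\ell$ is hyperfinite.
\item[{\rm (ii)}] {\rm \cite{DJK}} A hyperfinite equivalence relation is reducible to $E_0$.
\item[{\rm (iii)}] {\rm \cite{HKL}} If a Borel equivalence relation is not smooth, then $E_0$ is reducible to it.
\end{itemize}
\end{thm}

Part (i) combines two theorems. A Borel graph of polynomial growth has finite Borel asymptotic dimension \cite{BY}, and an increasing union of locally finite Borel graphs of finite Borel asymptotic dimension is hyperfinite \cite{CJMST}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Define a graph $\mathcal G_\ell$ on $V^\gen$ by joining distinct points $P,Q$ when $Q\in B(P,\ell)$ and $P\in B(Q,\ell)$. It is $\GG$-stable, hence Borel. By \eqref{eq:triangle}, the ball of radius $N$ about $P$ lies in $B(P,\ell N)$. Thus $\mathcal G_\ell$ has polynomial growth by Proposition \ref{P:count}.

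Two points are connected in $\bigcup_\ell\mathcal G_\ell$ exactly when they present isomorphic modules. By Theorem \ref{T:dst}\,(i), isomorphism is hyperfinite on each family, and therefore on $\mathcal X(\A)$. Parts (ii) and (iii) of that theorem complete the proof.
\end{proof}

Suppose $\Irr(\A)$ and $\Irr(\A')$ both have type $E_0$. Then the relations on $\mathcal X(\A)$ and $\mathcal X(\A')$ are reducible to each other. Since their classes are countable, images and saturations of Borel sets are Borel, by the Lusin-Novikov theorem. The Schr\"oder-Bernstein construction then yields a bijection of isomorphism classes that is induced by Borel maps in both directions. Hence Corollary \ref{C:bij} will follow from Theorem \ref{T:which}.

\begin{remark}
The growth hypothesis cannot be omitted. Let $\A=\CC[x_1^{\pm1},x_2^{\pm1}]\rtimes\mathsf{SL}_2(\ZZ)$. A point of $(\CC^*)^2$ with trivial stabilizer induces a finitely presented irreducible module, and two such modules are isomorphic exactly when the points lie in one orbit. On the compact torus, this action of a non-amenable group preserves a probability measure and is free almost everywhere. Its orbit relation is therefore not reducible to $E_0$ (see \cite[Sec.~1]{JKL}).
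\end{remark}

\section{The Symmetry Group of an Irreducible Module}

Let $\M=\M_P$ for $P$ in a family $V^\gen$, and set $K=\kk(\M)$. The \emph{symmetry group} of $\M$ is
$$\Gamma(\M)=\{\gamma\in\aut(K/\kk)\mid\M_{\gamma P}\cong\M_P\}.$$
If $Q\in V^\gen$ and $\M_Q\cong\M$, then $K$ is the algebraic closure of both $\kk(P)$ and $\kk(Q)$, so $Q=\gamma P$ for some $\gamma\in\Gamma(\M)$. Thus the isomorphism class of $P$ in its family is a single orbit of $\Gamma(\M)$.

\begin{exam}
Let $\M$ be the $\W_1$-module $x^\lambda\CC[x^{\pm1}]$, where $\lambda\notin\kk$. Then $K$ is the algebraic closure of $\kk(\lambda)$, and $\Gamma(\M)$ acts on $\kk(\lambda)$ as the group of translations $\lambda\mapsto\lambda+j$, $j\in\ZZ$.
\end{exam}

For differential equations of higher order, the corresponding maps are the Schlesinger transformations, which shift local exponents by integers. The next two theorems show that all irreducible modules follow this pattern. A finitely generated extension of $\kk$ is the function field of a variety, and its $\kk$-automorphisms are birational transformations.

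\begin{thm}\label{T:nilp}
The group $\Gamma(\M)$ is the union of an increasing sequence of subgroups $\Gamma_\ell$ with the following property. Each $\Gamma_\ell$ stabilizes a finitely generated extension $K_\ell$ of $\kk$ with algebraic closure $K$, and it acts on $K_\ell$ as a finitely generated virtually nilpotent group $\overline\Gamma_\ell$.
\end{thm}

\begin{proof}
The group $\Gamma(\M)$ acts transitively on the isomorphism class of $P$ and preserves the graph $\mathcal G_\ell$ there. Let $\Gamma_\ell$ be the stabilizer of the connected component of $P$. These subgroups increase to $\Gamma(\M)$, and $\Gamma_\ell$ is transitive on the component.

Trofimov's extension \cite{Tr} of Gromov's theorem applies to any group acting transitively on a connected graph of polynomial growth. It provides an invariant partition of the vertices into finite blocks such that the group induced on the blocks is finitely generated, virtually nilpotent, and has finite stabilizers. Let $\Delta$ be the kernel of the action of $\Gamma_\ell$ on the blocks.

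An element of $\aut(K/\kk)$ that stabilizes the block of $P$ lies in $\Gamma_\ell$. The stabilizer of this block is $\aut(K/K')$, where $K'$ is the field of definition of the block as a finite set. Here $K'$ is finitely generated over $\kk$, and $K$ is algebraic over $K'$. The subgroup $\Delta$ is closed and of finite index in $\aut(K/K')$. Hence $\Delta=\aut(K/K_\ell)$ for a finite extension $K_\ell$ of $K'$. As $\Delta$ is normal in $\Gamma_\ell$, the field $K_\ell$ is stable under $\Gamma_\ell$, and the group induced on it is $\Gamma_\ell/\Delta$.
\end{proof}

\begin{thm}\label{T:abel}
If $\A=\UU(\g)$ for a finite-dimensional Lie algebra $\g$, then the groups $\overline\Gamma_\ell$ are virtually abelian.
\end{thm}

\begin{proof}
We use the standard filtration and work with the forms of $\A$ and $\M$ over $K$. Each $\gamma\in\Gamma(\M)$ gives a bijection $\tilde\gamma:\M\to\M$ that is $\A_\kk$-linear and $\gamma$-semilinear. It is unique up to a scalar by Schur's Lemma. Let $|\gamma|$ be the least $N\geq0$ such that $\tilde\gamma(F_0\M)\subseteq F_N\M$, or equivalently, such that $\gamma P\in B(P,N)$. Then $|\gamma\gamma'|\leq|\gamma|+|\gamma'|$, and $|\cdot|$ is bounded on the subgroup $\Delta$ of the previous proof.

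Suppose $\overline\Gamma_\ell$ is not virtually abelian. Then it has a torsion-free non-abelian nilpotent subgroup, which contains a nontrivial central commutator $[a,b]$. Since $[a,b]^{i^2}=[a^i,b^i]$, there is a $\gamma\in\Gamma_\ell$ whose image in $\overline\Gamma_\ell$ has infinite order, while $|\gamma^i|=o(i)$. We claim that the numbers $|\gamma^i|$ for $i\geq 0$ are bounded. Granting this, Proposition \ref{P:count} shows that some positive power of $\gamma$ fixes $P$. Then $\gamma$ has finite order in $\overline\Gamma_\ell$, a contradiction.

Let $s$ be the Gelfand-Kirillov dimension of $\M$, and let $\mu$ be its multiplicity. The claim is clear if $s=0$, so assume $s\geq1$. Set
$$W_i=\sum_{l=0}^i\tilde\gamma^l(F_0\M),\qquad W_{i,j}=(F_j\A)W_i.$$
Then $F_j\M\subseteq W_{i,j}\subseteq F_{j+N_i}\M$, where $N_i=\max_{l\leq i}|\gamma^l|=o(i)$. For $j$ large, $\dim(W_{i,j}/W_{i-1,j})$ is therefore a polynomial of the form $a_ij^{s-1}/(s-1)!+\cdots$, where the $a_i$ are nonnegative integers and $a_1+\cdots+a_i\leq\mu N_i$. The map $\tilde\gamma$ induces a surjection $W_{i,j}/W_{i-1,j}\to W_{i+1,j}/W_{i,j}$, so $a_{i+1}\leq a_i$. Hence there is an $i_0$ such that $a_i=0$ for all $i>i_0$.

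Consider the submodules $\LL_i=\bigoplus_{j\geq0}W_{i,j}t^j$ of $\M[t^{\pm1}]$ over the Rees algebra $\bigoplus_j(F_j\A)t^j$. This algebra is Noetherian, Auslander regular, and Cohen-Macaulay \cite{Le}. As $\M$ is irreducible, every nonzero finitely generated submodule of $\M[t^{\pm1}]$ has Gelfand-Kirillov dimension $s+1$. In this situation, Gabber's maximality principle \cite{Bj} says that there is a largest finitely generated submodule $\LL\supseteq\LL_{i_0}$ for which $\LL/\LL_{i_0}$ has dimension at most $s-1$. It contains every $\LL_i$, because $a_i=0$ for $i>i_0$. Thus the chain of the $\LL_i$ terminates, and so does that of the $W_i$. This proves the claim.
\end{proof}

\section{Irreducible Modules for Ore Extensions of $\CC[x]$}

An Ore extension $\CC[x][y,\sigma,\delta]$ with $\sigma$ an automorphism is a quantum plane, a quantum Weyl algebra, or one of the algebras $\A_h$ (see \cite[Lem.~1.2]{BLO}). We begin with a general reduction to faithful modules.

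\begin{lemma}\label{L:prim}
Let $\A$ be a finitely generated algebra. Assume for each primitive ideal $\mathfrak p$ that isomorphism is smooth on $\{P\in\Irr(\A)\mid\ann(\M_P)=\mathfrak p\}$. Then $\Irr(\A)$ is smooth.
\end{lemma}

\begin{proof}
For each $N$, the map $P\mapsto\ann(\M_P)\cap F_N\A$ to a union of Grassmannians has a $\GG$-stable graph, so it is Borel. If $\Irr(\A)$ is not smooth, there is a reduction $\varphi:\{0,1\}^{\mathbb N}\to\Irr(\A)$ of $E_0$. By the zero-one law, $\ann(\M_{\varphi(a)})$ is constant on an $E_0$-invariant Borel set of measure one. By hypothesis, $E_0$ has a complete Borel invariant on that set. This invariant is again constant almost everywhere, which is impossible since the classes of $E_0$ are countable.
\end{proof}

A finite-dimensional irreducible module is determined by its annihilator, so only primitive ideals of infinite codimension need to be considered.

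\subsection{Torsion-free modules}

Let $\BB$ be either $\CC(x)[\partial]$, where $\partial x-x\partial=1$, or $\CC(x)[z]$, where $zx=qxz$ and $|q|\neq0,1$. The pole estimates in the next proof are those used classically to find rational solutions of linear equations.

\begin{prop}\label{P:tf}
Let $\A$ be a finitely generated subalgebra of $\BB$ containing $x$, and assume $\BB$ is the Ore localization of $\A$ at $\CC[x]\setminus\{0\}$. Then isomorphism is smooth on the set of presentations of $\CC[x]$-torsion-free irreducible $\A$-modules.
\end{prop}

\begin{proof}
Choose $\kk$ so that $\BB$ and the generators of $\A$ are defined over it. It suffices to treat one family $V^\gen$ of torsion-free modules. We will write $V^\gen$ as a union of Borel sets $Y_1,Y_2,\dots$, each of which meets every isomorphism class in a finite set. A complete invariant is then the least point of the class, in a fixed Borel linear order, in the first $Y_b$ that it meets.

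For $P\in V^\gen$, the $\BB$-module $\BB\ot_\A\M_P$ is irreducible, so it has finite dimension $r$ over $\CC(x)$. It determines $\M_P$, which is its $\A$-socle (see \cite{Bl}, \cite[Sec.~6.3]{BLO}). Choose a basis defined over $\kk(P)$, and let $H_P$ be the matrix of $\partial$ or $z$ in that basis. Since $\kk(P)\cong\kk(V)$, we obtain matrices $H_Q(x)$ depending algebraically on $Q$ in an open set $V^\circ\supseteq V^\gen$. For $Q\in V^\gen$, the matrix $H_Q$ describes $\BB\ot_\A\M_Q$.

\medskip
\noindent\textbf{The differential case:} We have $\M_Q\cong\M_{Q'}$ if and only if there is a $T\in\mathsf{GL}_r(\CC(x))$ such that
\begin{equation}\label{eq:gauge}
dT/dx=TH_Q-H_{Q'}T.
\end{equation}
Let $t$ be a local parameter at $\infty$ or at a pole of $H_P$. By the Levelt-Turrittin theorem \cite[Chap.~3]{PS03}, a change of basis $g\in\mathsf{GL}_r(\CC((t^{1/s})))$ brings the system to the form $t\frac{d}{dt}+\Lambda+J$. Here $\Lambda$ is diagonal with entries in $t^{-1/s}\CC[t^{-1/s}]$, and $J$ is a constant matrix commuting with $\Lambda$. At any other point, we can take $\Lambda=J=0$ and $g\in\mathsf{GL}_r(\CC[[t]])$.

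Suppose $\sum_jT_jt^j$ is a homomorphism between two such normal forms. Its blocks between different entries of $\Lambda$ and $\Lambda'$ vanish, and on the other blocks $jT_j=T_jJ-J'T_j$. Hence $T_j=0$ unless $j$ is the difference of an eigenvalue of $J$ and an eigenvalue of $J'$.

In particular, the eigenvalues of the matrices $J$ are determined by $H_P$ up to rational numbers. They have only countably many images under $\aut(\CC/\kk(P))$, so they are algebraic over $\kk(P)$. Let $\Sigma(P)$ be the finite set of these eigenvalues and their conjugates over $\kk(P)$. Put $\Sigma(\sigma P)=\sigma\Sigma(P)$ for $\sigma\in\GG$, and set
$$Y_b=\{Q\in V^\gen\mid |\xi|\leq b\ \hbox{ for all }\xi\in\Sigma(Q)\}.$$
This set is Borel, as $\Sigma(Q)$ is the set of roots of a polynomial whose coefficients are rational functions of $Q$.

Applying $\sigma$ to coefficients gives normal forms for $H_{\sigma P}$. Thus the number of singular points, and the pole orders of the matrices $g^{\pm1}$, are bounded independently of $Q\in V^\gen$. Now let $Q,Q'\in Y_b$, and let $T$ satisfy \eqref{eq:gauge}. Then $T$ is regular wherever both systems are. At each of the other points, it has a pole of order at most $2b$ when written in the normal bases. Therefore the entries of $T$ have degree bounded in terms of $V$ and $b$ alone.

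For fixed $Q$, the set of $Q'\in V^\circ$ for which \eqref{eq:gauge} has an invertible solution within this bound is constructible. By Lemma \ref{L:isolated}, it has only finitely many points in $V^\gen$, as required.

\medskip
\noindent\textbf{The $\boldsymbol q$-difference case:} The element $z$ acts bijectively on every irreducible $\BB$-module except $\BB/\BB z$, so we may assume $H_P$ is invertible. Equation \eqref{eq:gauge} is replaced by
$$T(x)H_Q(x)=H_{Q'}(x)T(qx).$$
At $0$ and at $\infty$, a formal ramified change of basis turns the system into a direct sum of systems with matrices $x^\nu J$, where $\nu\in\mathbb Q$ and $J$ is constant and invertible (see \cite[Chap.~12]{PS97}). A homomorphism $\sum_jT_jx^j$ between two of these vanishes unless $\nu=\nu'$, and then $T_jJ=q^jJ'T_j$.

Define $\Sigma(Q)$ as before, starting from the eigenvalues of the matrices $J$ and the poles of $H_P^{\pm1}$ in $\CC^*$. Let $Y_b$ be the set where $\big|\log|\xi|\big|\leq b$ for all $\xi\in\Sigma(Q)$. Because $|q|\neq1$, the pole orders of $T$ at $0$ and $\infty$ are bounded for $Q,Q'\in Y_b$.

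For $a\in\CC^*$, the pole orders of $T$ at $a$ and at $qa$ are equal unless $a$ is a pole of $H_Q^{\pm1}$ or $H_{Q'}^{\pm1}$, in which case they differ by a bounded amount. As $T$ has finitely many poles, those in $\CC^*$ have bounded order, and each lies between two such exceptional points in one orbit of $q^{\ZZ}$. The absolute values of the exceptional points lie in a fixed compact subset of $(0,\infty)$, so the number of poles is bounded too. We conclude as before.
\end{proof}

\subsection{Proof of Theorem \ref{T:which}\,(a)}

The algebra $\A_0$ is commutative, so assume $h\neq0$. By \cite[Secs.~5, 6]{BLO}, an infinite-dimensional irreducible $\A_h$-module is faithful, and it is either torsion-free or isomorphic to $\A_h/\A_h(x-\lambda)$ with $h(\lambda)\neq0$. In the latter case, the unique eigenvalue $\lambda$ of $x$ is a complete invariant, and it is Borel by Lemma \ref{L:borel}. Thus $\Irr(\A_h)$ is smooth by Lemma \ref{L:prim} and Proposition \ref{P:tf}.

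Now let $\A$ have the relation $yx=qxy+\epsilon$, where $\epsilon\in\{0,1\}$. If $q$ is a root of unity, all irreducible modules are finite dimensional, and Lemma \ref{L:prim} applies. Assume it is not. The element $z=(q-1)xy+\epsilon=yx-xy$ is normal and satisfies $zx=qxz$. On an irreducible module it acts either bijectively or as zero, and in the second case the module is one dimensional.

Suppose $z$ acts bijectively and $x$ has an eigenvalue $\lambda$. The module is a quotient of $\A/\A(x-\lambda)$, so every eigenvalue of $x$ has the form $q^{-n}\lambda$ with $n\geq0$. But the set of eigenvalues is stable under multiplication by $q$, so $\lambda=0$. This forces $\epsilon=1$, and the module is the irreducible module $\A/\A x$. All other infinite-dimensional irreducible modules are torsion-free. Hence $\Irr(\A)$ is smooth when $|q|\neq1$.

Finally, assume $|q|=1$, and let $|\lambda|=2$. The module $\A/\A(z-\lambda)$ has a basis $\{v_n\mid n\in\ZZ\}$ with
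$$x.v_n=v_{n+1},\qquad y.v_n=\frac{q^n\lambda-\epsilon}{q-1}\,v_{n-1},\qquad z.v_n=q^n\lambda v_n.$$
It is irreducible, and its isomorphism class determines and is determined by $q^\ZZ\lambda$. An irrational rotation of a circle is ergodic, so $\Irr(\A)$ is not smooth. \qed

\medskip
We write $\DD(X)$ for the algebra of differential operators on $X$, and record a consequence for use in Section 7.

\begin{cor}\label{C:curve}
Let $\A$ be a finitely generated algebra having an Ore localization $\A[e^{-1}]\cong\DD(X)$, where $X=\CC$ or $\CC^*$. Then isomorphism is smooth on the set of presentations of irreducible $\A$-modules on which $e$ acts injectively.
\end{cor}

\begin{proof}
The irreducible torsion modules for $\DD(X)$ correspond to the points of $X$, so $\Irr(\DD(X))$ is smooth by Proposition \ref{P:tf}. If $e$ acts injectively on an irreducible $\A$-module $\M$, then $\M[e^{-1}]$ is an irreducible $\DD(X)$-module with $\A$-socle $\M$. By Lemma \ref{L:transfer}, the assignment $\M\mapsto\M[e^{-1}]$ is induced by a Borel reduction.
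\end{proof}

\section{Irreducible Modules for the Weyl Algebras}

We construct irreducible modules depending on a parameter $\lambda$, whose isomorphism class is unchanged when $\lambda$ is translated by the dense subgroup $\ZZ+\sqrt2\,\ZZ$ of $\mathbb R$. The construction takes place over a localization, where irreducibility is proved by Stafford's method \cite{St}. However, an irreducible module for a localization may have no irreducible submodule over the original algebra (see \cite[Sec.~6.3]{BLO}). We overcome this by introducing a pole of high order.

\begin{thm}\label{T:surface}
Let $X$ be $\CC^2$, $\CC^*\times\CC$, or $(\CC^*)^2$, and let $\Cs$ be a nonzero algebra. Let $\A$ be a finitely generated left Noetherian subalgebra of $\DD(X)\ot\Cs$. Assume $\A$ contains an invertible function $e$ on $X$ such that $\A$ and $e^{-1}$ generate $\DD(X)\ot\Cs$. Then $\Irr(\A)$ is not smooth.
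\end{thm}

\begin{proof}
Let $x_1,x_2$ be the coordinates on $X$. Set
$$\RR=\CC[x_1^{\pm1},x_2^{\pm1},(x_1-1)^{-1}],\qquad\delta=x_1\partial_1+\sqrt2\,x_2\partial_2,\qquad\theta=x_2\partial_2,$$
and let $\DD=\bigoplus_{i,j\geq0}\RR\,\theta^i\delta^j$ be the algebra of differential operators on $\RR$.

A function acts locally nilpotently by commutation, so the powers of any nonzero function in $\A$ form a left and right Ore set. Choose $N$ with $e^Nx_1x_2(x_1-1)\in\A$, and put $u=e^{N+1}x_1x_2(x_1-1)$. Then $u$ is a monomial times $x_1-1$, and $\A[u^{-1}]=\DD\ot\Cs$. Set $f_0=x_2/(x_1-1)$, and choose $\kappa\geq2$ so large that
\begin{equation}\label{eq:kappa}
u^{\kappa-1}\delta,\qquad u^{\kappa-1}f_0,\qquad u^{\kappa-2}\delta(u)\qquad\hbox{all lie in }\A.
\end{equation}
Let $f=f_0+u^{-\kappa}$. For $\lambda\in\CC$, define
$$\N_\lambda=\DD/\DD(\delta-f-\lambda)=\bigoplus_{j\geq0}\RR\,\theta^jv,$$
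where $v$ is the image of $1$.

\medskip
\noindent\textbf{Step 1.} {\it $\N_\lambda$ is an irreducible $\DD$-module.} The monomials are eigenvectors of the derivation $\delta$ with distinct eigenvalues. Hence $\CC[x_1^{\pm1},x_2^{\pm1}]$ has no nonzero proper $\delta$-invariant ideal, and neither does $\RR$. Since $\delta$ and $\theta$ commute,
\begin{equation}\label{eq:act}
(\delta-f-\lambda).\,r\theta^jv=\delta(r)\theta^jv+jr\,\theta(f)\theta^{j-1}v+\hbox{lower order terms}
\end{equation}
for $r\in\RR$. Let $j$ be the least order in $\theta$ of a nonzero element in a given nonzero submodule. By \eqref{eq:act}, the coefficients of $\theta^jv$ in its elements of order at most $j$ form a nonzero $\delta$-invariant ideal. So the submodule contains an element $\theta^jv+r\theta^{j-1}v+\cdots$.

Suppose $j\geq1$. Applying $\delta-f-\lambda$ to this element lowers the order, so it gives $0$. Thus $\delta(r)=-j\,\theta(f)$. Grade $\RR$ by the degree in $x_2$, which $\delta$ preserves. The degree of $u^{-\kappa}$ is divisible by $\kappa$, so the component of $\theta(f)$ of degree one is $f_0$. It follows that $f_0\in\delta(\RR)$. But $\delta$ raises the order of any pole along $x_1=1$ by exactly one, whereas $f_0$ has a simple pole there. Therefore $j=0$, and the submodule contains $v$.

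\medskip
\noindent\textbf{Step 2.} {\it For an irreducible $\Cs$-module $\LL$, the module $\M_\lambda=\N_\lambda\ot\LL$ is irreducible over $\A$.} Since $\N_\lambda$ has countable dimension, its endomorphisms are scalars. Hence $\M_\lambda$ is irreducible over $\DD\ot\Cs=\A[u^{-1}]$. Fix $0\neq w\in\LL$, and set $v_n=u^nv\ot w$ for $n\in\ZZ$. Then $\delta.v_n=(f+\lambda+nu^{-1}\delta(u))v_n$, which gives
$$u^{\kappa-1}\big(\delta-f_0-\lambda-nu^{-1}\delta(u)\big).v_n=u^{-1}v_n=v_{n-1}.$$
By \eqref{eq:kappa}, we have $v_{n-1}\in\A v_n$. Every element of $\A[u^{-1}]$ has the form $au^{-i}$ with $a\in\A$, so $\A v_n=\A[u^{-1}]v_n=\M_\lambda$ for all $n$.

If $0\neq v'\in\M_\lambda$, then $v_0=u^{-n}av'$ for some $n\geq0$ and $a\in\A$. Thus $v_n\in\A v'$, and $\A v'=\M_\lambda$.

\medskip
\noindent\textbf{Step 3.} {\it The isomorphisms.} For $i,j\in\ZZ$, the vector $x_1^ix_2^jv\in\N_\lambda$ is an eigenvector of $\delta-f$ with eigenvalue $\lambda+i+j\sqrt2$. Hence $\M_{\lambda+i+j\sqrt2}\cong\M_\lambda$.

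Conversely, an $\A$-module isomorphism $\M_\mu\cong\M_\lambda$ commutes with $u^{-1}$, so it shows that $\mu$ is an eigenvalue of $\delta-f$ on $\M_\lambda$. As $\M_\lambda$ has countable dimension, there are only countably many such $\mu$.

Enlarge $\kk$ so that $\Cs$, $\LL$, and the embedding of $\A$ are defined over it. By Lemma \ref{L:transfer}, a presentation of $\M_\lambda$ can be chosen as a Borel function of $\lambda$. If $\Irr(\A)$ were smooth, we would obtain a Borel function on $\mathbb R$ which is invariant under $\ZZ+\sqrt2\,\ZZ$ and has countable fibers. But a Borel function invariant under a dense group of translations is constant almost everywhere.
\end{proof}

For $n\geq2$, the theorem applies to $\W_n=\DD(\CC^2)\ot\W_{n-2}$ with $e=1$. Since $\W_1=\A_1$, this proves Theorem \ref{T:which}\,(b).

\section{Irreducible Modules for Enveloping Algebras}

If $\A'$ is a quotient of a finitely generated Noetherian algebra $\A$ and $\Irr(\A')$ is not smooth, then $\Irr(\A)$ is not smooth, by Lemma \ref{L:transfer}. We therefore look for quotients of $\UU(\g)$ to which Theorem \ref{T:surface} applies.

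We use the following standard fact, which is proved by induction on the order of nilpotence. If $D$ is a locally nilpotent derivation of an algebra and $D(a)=1$, then the algebra is the direct sum $\bigoplus_{j\geq0}(\ker D)a^j$.

\begin{lemma}\label{L:simple}
Let $\s$ be a simple Lie algebra with highest root vector $e$. Then $\UU(\s)[e^{-1}]\cong\DD(\CC^*)\ot\Cs_0$ for some algebra $\Cs_0$, where $e$ corresponds to the coordinate on $\CC^*$. If $\s\neq\fsl_2$, then $\Cs_0\cong\W_1\ot\Cs$ for some $\Cs$.
\end{lemma}

\begin{proof}
Every root belongs to a basis of the root lattice. So there is an element $t$ of the Cartan subalgebra which takes integer values on all roots and satisfies $[t,e]=e$. Then $[e^{-1}t,e]=1$, and $\ad e$ is locally nilpotent. Hence $\UU(\s)[e^{-1}]=\bigoplus_j\mathsf Z(e^{-1}t)^j$, where $\mathsf Z$ is the centralizer of $e$. The grading by $\ad t$ shows that $\mathsf Z=\CC[e^{\pm1}]\ot\Cs_0$, where $\Cs_0$ is the centralizer of $e$ and $t$. This proves the first statement.

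If $\s\neq\fsl_2$, the highest root is a sum $\alpha+\beta$ of two positive roots. Choose root vectors with $[e_\alpha,e_\beta]=e$. The elements $a=e_\alpha e^{-\alpha(t)}$ and $b=e_\beta e^{-\beta(t)}$ lie in $\Cs_0$ and satisfy $[a,b]=1$. Since $e$ is central in $\mathsf Z$, both $\ad a$ and $\ad b$ are locally nilpotent on $\Cs_0$. Two more applications of the fact above give $\Cs_0=\W_1\ot\Cs$, where $\Cs$ is the centralizer of $a$ and $b$ in $\Cs_0$.
\end{proof}

For solvable Lie algebras, we rely on the known structure of the primitive quotients.

\begin{thm}\label{T:solv}{\rm (\cite[Chap.~6]{Dix}, \cite{BGR}, \cite{McC}, \cite{Ta})}
Let $\rad$ be an algebraic solvable Lie algebra. The primitive ideals of $\UU(\rad)$ correspond bijectively to the coadjoint orbits. If $\A$ is the primitive quotient attached to an orbit of dimension $2n$, then $\A$ has a nonzero normal element $e$ such that
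$$\A[e^{-1}]\cong\DD\big(\CC^i\times(\CC^*)^j\big),\qquad i+j=n.$$
\end{thm}

The element $e$ is a unit in this localization, so it is a monomial. After a monomial change of coordinates, it is a scalar multiple of a power of a single coordinate.

\begin{proof}[Proof of Theorem \ref{T:which}\,{\rm (c)}]
Let $\rad$ be the radical of $\g$, which is algebraic, and let $\s$ be a Levi subalgebra.

\medskip
\noindent\textbf{The rank of $\s$ is at least two:} Then $\g$ has a quotient which is either simple of rank at least two or equal to $\fsl_2\oplus\fsl_2$. So $\g$ has coadjoint orbits of dimension at least $4$. By Lemma \ref{L:simple} and Theorem \ref{T:surface}, $\Irr(\UU(\g))$ is not smooth.

\medskip
\noindent\textbf{$\s=\fsl_2$ and $[\s,\rad]\neq0$:} The ideal $\n=[\g,\rad]$ is nilpotent, and $\g/\n$ is the direct sum of $\s$ and its center. If $\s$ acted trivially on $\n/[\n,\n]$, it would act trivially on $\n$, and hence on $\rad$, by complete reducibility. The $\s$-isotypic components of $\n/[\n,\n]$ are $\g$-submodules. So $\n/[\n,\n]$ has an irreducible $\g$-module quotient $\mathsf V$ on which $\s$ acts nontrivially. As $H^2(\g/\n,\mathsf V)=0$, the corresponding quotient of $\g$ is $(\g/\n)\ltimes\mathsf V$.

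Identify $\mathsf V$ with the forms of degree $s\geq1$ in two variables $t_1,t_2$, on which $\g/\n$ acts by linear vector fields. Consider a functional whose restriction to $\mathsf V$ is evaluation at a nonzero point. For its alternating form, $\mathsf V$ is isotropic, and the pairing of $\s$ with $\mathsf V$ has rank $2$. Thus its orbit has dimension at least $4$.

Letting $\mathsf V$ act by multiplication, we obtain a homomorphism $\UU(\g)\to\DD(\CC^*\times\CC)$, in the coordinates $x_1=t_1^s$ and $x_2=t_2/t_1$. Its image contains
$$x_1,\qquad x_1x_2,\qquad\partial_2,\qquad sx_1\partial_1-2x_2\partial_2.$$
Theorem \ref{T:surface} applies with $e=x_1$, so $\Irr(\UU(\g))$ is not smooth.

\medskip
\noindent\textbf{$\g=\s\oplus\rad$, where $\s=0$ or $\fsl_2$:} Let $2n$ be the largest dimension of a coadjoint orbit of $\rad$. Then $\g$ has an orbit of dimension at least $4$ exactly when $n\geq2$, or when $n=1$ and $\s=\fsl_2$. Let $\A$ be a primitive quotient of $\UU(\rad)$ attached to an orbit of dimension $2n$. By Theorem \ref{T:solv} and Lemma \ref{L:simple}, Theorem \ref{T:surface} applies to $\A$ in the first case and to $\UU(\fsl_2)\ot\A$ in the second.

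It remains to prove smoothness when all orbits have dimension at most $2$. By Lemma \ref{L:prim}, it suffices to treat the faithful irreducible modules for one infinite-dimensional primitive quotient $\A$ of $\UU(\g)$.

If $\g$ is solvable, then $\A[e^{-1}]$ is $\DD(\CC)$ or $\DD(\CC^*)$ by Theorem \ref{T:solv}. The normal element $e$ acts injectively on every faithful irreducible module, so Corollary \ref{C:curve} applies.

Otherwise $\g$ is the direct sum of $\fsl_2$ and an abelian Lie algebra, and $\A$ is the quotient of $\UU(\fsl_2)$ by a central character. Then $\A[e^{-1}]\cong\DD(\CC^*)$ for the root vector $e$. The irreducible modules on which $e$ has a kernel are highest weight modules, and there are at most two of them. Corollary \ref{C:curve} applies to the rest.
\end{proof}

The last assertion of Theorem \ref{T:which} follows from Theorem \ref{T:main}.

\begin{remark}
Theorem \ref{T:main} holds for every finite-dimensional Lie algebra, but the criterion in Theorem \ref{T:which}\,(c) requires $\g$ to be algebraic. Let $\g$ have basis $t,x_1,x_2$, with $[t,x_1]=x_1$, $[t,x_2]=\sqrt2\,x_2$, and $[x_1,x_2]=0$. Its coadjoint orbits have dimension at most $2$. Let $t$ act on $\CC[x_1^{\pm1},x_2^{\pm1}]$ as $\delta+(x_1x_2)^{-1}+\lambda$. The arguments in Steps 2 and 3 of Section 6, with $u=x_1x_2$, show that these modules are irreducible and that $\Irr(\UU(\g))$ has type $E_0$.
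\end{remark}

\end{document}
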